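# Clifford duality for Fano schemes of intersections of quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov compared the derived category of an intersection of quadrics with that of a sheaf of Clifford algebras on the linear system. We extend this duality to the Fano scheme of $k$-planes, for every $k$ and any number $m\geq2$ of quadrics. The dual categories consist of grade-restricted matrix factorizations on moduli stacks of systems of quadrics in at most $k+1$ variables. We obtain an equivalence when the canonical bundle of the Fano scheme is trivial, and an embedding in the expected direction otherwise. When the anticanonical bundle is ample we construct a semiorthogonal collection of these categories, and prove that it is full in index one and two.

## 1 Introduction

Let $V$ be a vector space of dimension $n$ over an algebraically closed field of characteristic zero. Let $L\subset\operatorname{Sym}^2V^\vee$ be a space of quadrics of dimension $m\geq2$, with base locus $X\subset\mathbb P(V)$. When $X$ is a complete intersection, Kuznetsov [Ku, Theorem 5.5] showed that the Clifford category $\mathbf D^b(\mathbb P(L),\mathcal C\ell_0)$ embeds in $\mathbf D^b(X)$ if $n>2m$, is equivalent to it if $n=2m$, and contains it if $n<2m$.

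For a smooth intersection of two quadrics, the Clifford category is that of a hyperelliptic or stacky curve. Belmans et al. [B+, Conjectures A and D] predict that the Fano scheme of $k$-planes on $X$ then decomposes into the symmetric powers of this curve of order at most $k+1$. This raises the question of what Clifford duality says about Fano schemes in general, when there is no curve.

Fix $k$, and put
$$r=k+1,\qquad \ell=n-r,\qquad \iota=n-m(r+1).$$
We assume throughout that the Fano scheme $F=\mathrm F_k(X)\subset\operatorname{Gr}(r,V)$ has the expected dimension $r\ell-m\binom{r+1}2\geq0$. It need not be smooth. By adjunction $\omega_F=\mathcal O(-\iota)$, and we call $\iota$ the *index*.

**Clifford categories of higher rank.** For a vector space $U$ of dimension $j\leq r$ consider the stack
$$\mathfrak X_j=\big[\big(\operatorname{Hom}(U,V)\oplus(\operatorname{Sym}^2U\otimes L)\big)/\operatorname{GL}(U)\big].$$
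For a point $(x,p)$, the tensor $p$ is a system of $m$ quadrics in $j$ variables. Contracting $x_*p\in\operatorname{Sym}^2V\otimes L$ gives a function $w(x,p)$, which is a quadratic form in $x$.

In Definition 2.6 we introduce the *Clifford category of rank $j$*, denoted $\mathcal A_j$. It consists of the graded matrix factorizations of $w$ on the semistable locus $\mathfrak X_j^{\rm ss}$ which satisfy an explicit condition, depending on $\ell$, at the strictly semistable points. For $j\leq1$ there is no condition. Thus $\mathcal A_0$ is the derived category of a point, and $\mathcal A_1\simeq\mathbf D^b(\mathbb P(L),\mathcal C\ell_0)$ by [BDFIK]. We construct adjoint functors
$$\Psi_j\colon\mathbf D^b(F)\rightleftarrows\mathcal A_j\colon\Phi_j.$$

**Theorem A.** *For all $m\geq2$ and $k\geq0$ the following hold.*

1. *If $\iota>0$, then $\Phi_r\colon\mathcal A_r\to\mathbf D^b(F)$ is fully faithful.*
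2. *If $\iota=0$, then $\Phi_r$ and $\Psi_r$ are inverse equivalences.*
3. *If $\iota<0$, then $\Psi_r\colon\mathbf D^b(F)\to\mathcal A_r$ is fully faithful.*

For two quadrics, $\mathcal A_j$ is a categorical model of the $j$th symmetric power of the curve. For three quadrics it lives over a moduli space of plane curves of degree $j$ with a theta characteristic, see Example 2.7. So part (2) describes, for instance, the variety of $k$-planes on three general quadrics in $\mathbb P^{3k+5}$ in terms of plane curves of degree $k+1$.

**Fano case.** When $\iota>0$ the categories of lower rank appear too. We write $\mathcal A_j(c)$ for $\Phi_j(\mathcal A_j)\otimes\mathcal O(c)$, and set $\mathcal A_{-1}=0$.

**Theorem B.** *Let $\iota>0$. For all $j=0,\ldots,r$ the functor $\Phi_j\colon\mathcal A_j\to\mathbf D^b(F)$ is fully faithful. Unless $j=j'=r$, we have*
$$\operatorname{Hom}(\mathcal A_j(c),\mathcal A_{j'}(c'))=0\qquad\text{whenever}\quad 0<2(c-c')+j-j'<2\iota.$$

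In particular, any $2\iota$ consecutive terms of
$$\ldots,\ \mathcal A_{r-1}(-1),\ \mathcal A_{r-2},\ \mathcal A_{r-1},\ \mathcal A_r,\ \mathcal A_{r-1}(1),\ \mathcal A_{r-2}(2),\ \mathcal A_{r-1}(2),\ \ldots$$
are semiorthogonal. If $F$ is smooth these subcategories are admissible, so the $\mathcal A_j$ are smooth and proper. Taking $j=1$ gives the following.

**Corollary C.** *If $\iota>0$ and $k\geq1$, then $\mathbf D^b(F)$ contains $\iota$ semiorthogonal copies of $\mathbf D^b(\mathbb P(L),\mathcal C\ell_0)$.*

For two quadrics, the Fano schemes of index one and two are the moduli spaces of rank-two bundles on the stacky and the hyperelliptic curve. In these indices we obtain complete decompositions for every $m$.

**Theorem D.** *For all $m\geq2$ and $k\geq0$ there are semiorthogonal decompositions*
$$\mathbf D^b(F)=\begin{cases}\langle\mathcal A_{r-1},\mathcal A_r\rangle&\text{if }\iota=1,\\ \langle\mathcal A_{r-2},\mathcal A_{r-1},\mathcal A_r,\mathcal A_{r-1}(1)\rangle&\text{if }\iota=2.\end{cases}$$

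For three general quadrics in a given projective space, Theorems A and D therefore describe the derived category of the last Fano scheme with $\iota\geq0$.

We do not determine the orthogonal complement of our collection when $\iota\geq3$. Nor do we split $\mathcal A_j$ into symmetric powers when $m=2$, so the multiplicities conjectured in [B+] are not proved here.

**Method.** The Fano scheme and $\mathcal A_r$ come from the two sides of a wall-crossing for $\operatorname{GL}_r$. For $r\geq2$ the representation is not quasi-symmetric, and one side has infinite stabilizers. The window theorems of [ŠV, HLS] therefore do not apply.

We instead compute $\Psi_{j'}\Phi_j$ as an integral over diagrams $U\to T\leftarrow U'$, and vary the stability condition for $\operatorname{GL}(T)$. For $j=j'$ this leaves the diagonal together with boundary terms, which are integrals over moduli of Kronecker modules. These vanish by Proposition 2.3, also in cases where the usual weight estimate fails.

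**Earlier results and related work.**

- The case $k=0$ is due to Kuznetsov [Ku], following Bondal–Orlov [BO]. The form of Theorem A is that of Orlov's Calabi–Yau/Landau–Ginzburg correspondence [Or].
- For $m=2$ and $n$ even, Fonarev–Kuznetsov [FK] embedded the derived category of the curve in $\mathbf D^b(F)$. For $m=2$ and $\iota=2$, a finer decomposition than Theorem D is due to Tevelev–Torres and Tevelev [TT, Tev]. For $m=2$ and $\iota=1$, one was conjectured by Fonarev [Fo].
- For lines on two quadrics, Shah [Sh1] relates $\mathbf D^b(F)$ to the Hilbert square of $X$ by a flip, and Ji–Suzuki [JS] prove the motivic conjecture of [B+]. Shah [Sh2] finds Clifford components in relative Fano schemes of quadric fibrations.
- Kemboi–Segal [KS] study lines on cubic fourfolds through matrix factorizations and a flop. Our general strategy is the same.
- Restricting the objects allowed on an Artin phase follows [ADS, RS]. The use of Kapranov's collection as a window follows [DS], and the analysis of local cohomology follows [Tel, HL].

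## 2 Preliminaries

All functors are derived. We identify representations with the associated bundles on quotient stacks. A complex is *built from* a class of complexes if it is a finite iterated extension of shifts of them.

### 2.1 Local cohomology along strata

Let a reductive group $G$ act linearly on $R$, and let $\Omega\subset R$ be open and invariant. A cocharacter $\lambda$ grades $R$ and the Lie algebra $\mathfrak g$, and defines subgroups $G_0\subset G_{\geq0}$. Let $Z\subset R_0$ be open and $G_0$-invariant, and suppose that the action gives an immersion
$$G\times^{G_{\geq0}}(Z\times R_{>0})\to\Omega.$$
We call its image $S$ a *stratum* with *centre* $[Z/G_0]$, and put $\nu=\det R_{<0}\otimes(\det\mathfrak g_{<0})^{-1}$.

**Lemma 2.1.** *Let $\mathcal F$ be a perfect complex on $[S/G]$ in (1), and on $[\Omega/G]$ in (2).*

1. *$\mathrm R\Gamma([S/G],\mathcal F)$ is built from complexes $\mathrm R\Gamma([Z/G_0],\mathcal F\otimes\mathcal W)$.*
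2. *$\mathrm R\Gamma_S([\Omega/G],\mathcal F)$ is built from complexes $\mathrm R\Gamma([Z/G_0],\mathcal F\otimes\nu\otimes\mathcal W)$.*

*Here $\mathcal W$ runs through summands of tensor products of $R_{<0}$, $R_{>0}^\vee$ and $\mathfrak g_{<0}$, and the empty product occurs exactly once.*

*Proof.* This is the argument of [Tel, §2]. For (1), use the Chevalley–Eilenberg complex of $\mathfrak g_{>0}\cong\mathfrak g_{<0}^\vee$, and filter by order of vanishing along $Z$.

For (2), local cohomology has an exhaustive filtration whose pieces are shifts of $\mathcal F|_S\otimes\det\mathcal N\otimes\operatorname{Sym}^d\mathcal N$. The normal bundle $\mathcal N$ is the cokernel of the injection $\mathfrak g/\mathfrak g_{\geq0}\to R/R_{\geq0}$. Now apply (1).

In both cases the factors of $\mathcal W$ have negative $\lambda$-weight, so only finitely many terms have invariants. ∎

The same proof applies to direct images to a base stack, provided that on $[S/G]$ the map factors through the centre and $\lambda$ acts trivially on the base. We refer to local cohomology along $S$ as the *contribution* of $S$. For a finite stratification, the total cohomology is built from the contributions of the strata.

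### 2.2 Kronecker modules

A *module* $H$ of dimension $(a,b)$ is a linear map $N^\vee\to L\otimes C$, where $\dim C=a$ and $\dim N=b$. Modules form the stack
$$\mathfrak K_{a,b}=[(L\otimes N\otimes C)/\operatorname{GL}(N)\times\operatorname{GL}(C)].$$
A module is semistable if no nonzero submodule has smaller slope $a/b$. The Harder–Narasimhan strata [Re] are strata in the above sense, and their centres are products of semistable loci.

Let $\mathfrak K^+_{a,b}$ be the locus of modules whose nonzero submodules all have slope greater than one. It is an open union of Harder–Narasimhan strata. Put
$$\delta=(\det N)^{-b}\otimes(\det C)^{a-mb}.$$

**Definition 2.2.** A representation is *positive* if it is polynomial in $N^\vee$ and $C$. Let $\mathfrak U\subset\mathfrak K_{a,b}$ be open and let $\mathfrak B$ be another stack. A complex $\mathcal G$ on $\mathfrak U\times\mathfrak B$ is *positive* if
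$$\mathrm{pr}_{\mathfrak B*}(\mathcal G\otimes\delta\otimes\mathcal V)=0$$
for all positive representations $\mathcal V$.

We will use one computation repeatedly. Consider a stratum of modules with a submodule $H_1$ and quotient $H_2$, where $H_2$ is the part of lowest $\lambda$-weight. The factors of $\mathcal W$ involving $H_2$ are
$$L\otimes N_1\otimes C_2,\qquad L^\vee\otimes C_1^\vee\otimes N_2^\vee,\qquad C_1^\vee\otimes C_2,\qquad N_1\otimes N_2^\vee.$$
The part of $\nu$ involving $H_2$ is $(\det N_2)^{b_1}\otimes(\det C_2)^{mb_1-a_1}$. Hence
$$\mathcal W\text{ is positive in }H_2,\quad\text{and the }H_2\text{-part of }\delta\otimes\nu\text{ is the character }\delta\text{ of }H_2.\tag{1}$$

**Proposition 2.3.** *Let $(a,b)\neq(0,0)$, and let $\mathfrak U\subset\mathfrak K_{a,b}$ be an open union of Harder–Narasimhan strata. Then $\mathrm R\Gamma(\mathfrak U,\delta\otimes\mathcal V)=0$ for every positive representation $\mathcal V$. In particular, positive representations are positive complexes on $\mathfrak U$.*

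*Proof.* On the whole stack there are no invariant sections. If $b>0$, the scalars of $\operatorname{GL}(N)$ act on sections with negative weights. If $b=0$, those of $\operatorname{GL}(C)$ act with positive weights.

We now use induction on $a+b$. For a stratum of unstable modules, let $H_2$ be the last Harder–Narasimhan factor. By Lemma 2.1, (1) and the Künneth formula, its contribution vanishes. The contribution of the semistable locus must then vanish too. So every stratum contributes zero. ∎

### 2.3 Stability for systems of quadrics

In Section 4.2 we will need to add linear terms. We therefore fix a vector space $D$, which is zero outside that argument, and put
$$P(U)=(\operatorname{Sym}^2U\otimes L)\oplus\operatorname{Hom}(D,U),\qquad\kappa(j)=m(j+1)+\dim D.$$
Then $\det P(U)=(\det U)^{\kappa(j)}$ for $\dim U=j$. In this generality
$$\mathfrak X_j=[(\operatorname{Hom}(U,V)\oplus P(U))/\operatorname{GL}(U)],\qquad\iota=n-\kappa(r).$$

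A flag $N\subset U_1\subset U$ is *admissible* for $y=(x,p)$ if $x(N)=0$ and the image of $p$ in $P(U/N)$ lies in $P(U_1/N)$. Write
$$M=U_1/N,\qquad C=U/U_1,\qquad a=\dim C,\qquad b=\dim N.$$
The flag has *type* $(a,b)$ and *defect* $a-b$. It determines a module $H\in\mathfrak K_{a,b}$, namely the component of $p$ in $L\otimes N\otimes C$, and a *middle part* $y_M\in\mathfrak X_{j-a-b}$. Conversely, direct sum defines a morphism
$$h\colon\mathfrak K_{a,b}\times\mathfrak X_{j-a-b}\to\mathfrak X_j.$$

We call $y$ *semistable* if no admissible flag has positive defect. This is the Hilbert–Mumford criterion for a power of the determinant. Indeed, a flag is admissible exactly when $y$ has a limit under a cocharacter with weights $1,0,-1$ on $N,M,C$. Conversely, if $y$ has a limit under any cocharacter, then the flags $U_{\geq t}\subset U_{>-t}$ for $t\geq1$ are admissible, and their defects add up to minus the weight of $\det U$.

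By the first fundamental theorem, the invariant functions on $\mathfrak X_j$ are generated by the coordinates of $x_*p\in P(V)$. So $\mathfrak X_j^{\rm ss}$ has a good moduli space which is projective over $P(V)$.

**Lemma 2.4.**

1. *Given an admissible flag of defect zero, $y$ is semistable if and only if $H$ and $y_M$ are.*
2. *Every $y$ has a unique admissible flag with $H\in\mathfrak K^+_{a,b}$ and $y_M$ semistable. Its type defines a stratification of $\mathfrak X_j$ with centres $\mathfrak K^+_{a,b}\times\mathfrak X^{\rm ss}_{j-a-b}$.*

*Proof.* The quadratic part of $p$ defines a module $\mathbb U=(U^\vee\to L\otimes U)$. Define the defect of any module as the dimension of its source minus that of its target. Call a submodule $(K\subset U^\vee,\ N\subset U)$ *allowed* if $x(N)=0$ and $K$ annihilates the image of $D$.

Admissible flags correspond to allowed submodules with $K\subset N^\perp$, through $U_1=K^\perp$. The two notions of defect agree.

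Allowed submodules are closed under sum and intersection, so there is a smallest one among those of maximal defect. If $(K,N)$ is allowed, then by the symmetry of $p$ so is $(K\cap N^\perp,N\cap K^\perp)$, and it has the same defect. The smallest maximizer therefore comes from an admissible flag, which we call *canonical*.

An admissible flag filters $\mathbb U$ with three successive quotients: the dual module $H^\vee$, the module of $y_M$, and $H$. An allowed submodule of $\mathbb U$ induces a submodule of each, and the middle one is allowed for $y_M$. In the other direction, all submodules of $H^\vee$ are allowed, and admissible flags for $y_M$ lift to admissible flags for $y$. Adding defects proves (1). It also shows that a flag is canonical if and only if $H\in\mathfrak K^+_{a,b}$ and $y_M$ is semistable.

Order the types lexicographically by $(a-b,-a)$, so that the canonical flag has the largest type. Admissible flags of a fixed type form a stack proper over $\mathfrak X_j$. Over the open set where no larger type occurs, all such flags are canonical, so this map is injective.

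It is also unramified there. A first-order deformation of the flag is a homomorphism $H^\vee\to\mathbb U/H^\vee$ whose image has allowed preimage in $\mathbb U$. A nonzero image would have positive defect, contradicting maximality. So the map is a closed immersion over that open set. ∎

For these strata $\lambda$ has weights $1,0,-1$ on $N,M,C$, and
$$\begin{aligned}R_{<0}&=(N^\vee\otimes V)\oplus P(C)\oplus(L\otimes M\otimes C),\\ R_{>0}&=(C^\vee\otimes V)\oplus P(N)\oplus(L\otimes M\otimes N),\\ \mathfrak g_{<0}&=(N^\vee\otimes M)\oplus(M^\vee\otimes C)\oplus(N^\vee\otimes C).\end{aligned}$$
Thus all $\mathcal W$ are positive in $H$. For $j=r$ we find, up to a power of $\det M$,
$$\nu=\delta\otimes(\det N)^{-\ell}\otimes(\det C)^{\ell-\iota}.\tag{2}$$

### 2.4 The Clifford categories

From now on, derived categories are equivariant for the group $\mathbb G_m$ which scales $p$. We suppress its characters. Vanishing statements can be checked after forgetting this action.

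**Definition 2.5.** Let $\mathcal K_j\subset\mathbf D^b(\mathfrak X_j^{\rm ss})$ be the thick subcategory of objects $A$ such that, for all $1\leq e\leq j/2$, the complex $h^*A\otimes(\det N)^{-\ell}$ is positive on $\mathfrak K^{\rm ss}_{e,e}\times\mathfrak X^{\rm ss}_{j-2e}$.

The *box bundles* are the Schur functors $\mathrm S_\alpha U$ with $\ell\geq\alpha_1\geq\ldots\geq\alpha_j\geq0$. They belong to $\mathcal K_j$ by Proposition 2.3.

Let $D=0$, and let $w$ be the linear form on $P(V)$ given by $L\subset\operatorname{Sym}^2V^\vee$. For a smooth stack $\mathfrak Y$ over $P(V)$, let $\epsilon\colon\mathfrak Y^0\to\mathfrak Y$ be the derived zero locus of $w$. The category $\operatorname{MF}(\mathfrak Y,w)$ of graded matrix factorizations is the idempotent completion of $\mathbf D^b(\mathfrak Y^0)/\operatorname{Perf}(\mathfrak Y^0)$.

**Definition 2.6.** The *Clifford category* $\mathcal A_j$ is the thick subcategory of $\operatorname{MF}(\mathfrak X^{\rm ss}_j,w)$ generated by the objects $A$ with $\epsilon_*A\in\mathcal K_j$.

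**Example 2.7.** The following descriptions are not used in the proofs.

For $m=2$, a general $p$ has the form $\sum_iu_i^2\otimes Q_i$, for a basis $u_i$ of $U$ and members $Q_i$ of the pencil. Its stabilizer is $(\mathbb Z/2)^j$, and $w=\sum_iQ_i(x(u_i))$. Near such a point we have a product of $j$ copies of the rank-one model. This is how the symmetric powers of [B+] appear.

For $m=3$, the tensor $p$ is a symmetric matrix of linear forms on $\mathbb P^2$. A general one corresponds to a smooth plane curve of degree $j$ with an ineffective theta characteristic [Be, §4].

### 2.5 The functors

Let $T$ be the tautological subbundle on $\operatorname{Gr}(r,V)$, so that $\mathcal O(1)=(\det T)^{-1}$. Let $Y$ be the total space of $P(T)$. It is the open substack of $\mathfrak X_r$ where $x$ is injective. Consider
$$\mathfrak X_j\xleftarrow{\ f\ }\mathfrak Z_j=\{(x,p,T):x(U)\subset T\}\xrightarrow{\ g\ }Y,\qquad g(x,p,T)=(T,x_*p).$$
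The stack $\mathfrak Z_j$ is cut out of $\mathfrak X_j\times\operatorname{Gr}(r,V)$ by a regular section of $\operatorname{Hom}(U,V/T)$. So $f$ is proper, and up to a shift
$$f^!=f^*\otimes(\det T)^{n-j}\otimes(\det U)^{-\ell}.\tag{3}$$

Restricting the correspondence to $\mathfrak X_j^{\rm ss}$, we define
$$\Psi_j=f_*g^*\colon\mathbf D^b(Y)\to\mathbf D^b(\mathfrak X_j^{\rm ss}),$$
with right adjoint $\Phi_j=g_*f^!$. The latter preserves bounded coherent complexes, since the good moduli space of $\mathfrak X_j^{\rm ss}$ is proper over $P(V)$.

By [Ka], the bundles $\mathrm S_\alpha T$ with $\alpha$ in the $r\times\ell$ box generate the derived category of the Grassmannian, and hence $\mathbf D^b(Y)$. The Koszul resolution of $\mathfrak Z_j$ and the Cauchy formula show that $f_*g^*$ sends them into the subcategory generated by box bundles. In particular *$\Psi_j$ takes values in $\mathcal K_j$*.

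For $E\in\mathbf D^b(Y)$ we write $\widehat E=f_*g^*E$ for the object on all of $\mathfrak X_r$. Let $\mathcal B\subset\mathbf D^b(\mathfrak X_r)$ be the thick subcategory generated by box bundles.

**Lemma 2.8.**

1. *Restriction $\mathcal B\to\mathbf D^b(Y)$ is an equivalence, with inverse $E\mapsto\widehat E$.*
2. *On $\mathfrak K_{i,0}\times\mathfrak X^{\rm ss}_{r-i}$, the scalars of $\operatorname{GL}(C)$ act on $h^*\widehat E$ with nonnegative weights, and the part of weight zero is $\Psi_{r-i}E$. For $i=1$, the part of weight $\ell$ is a shift of $\Psi_{r-1}(E(-1))$.*

*Proof.* Stratify $\mathfrak X_r\setminus Y$ by $d=\dim\ker x$, with $\lambda$ scaling the kernel. Then $\nu$ has weight $-d(\ell+d)$, while the Hom bundle between two box bundles has weights at most $d\ell$. So restriction is fully faithful by Lemma 2.1. As $f$ is an isomorphism over $Y$, we have $\widehat E|_Y=E$. This proves (1).

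The derived pullback of $\mathfrak Z_r$ along $h$ has underlying stack $\mathfrak K_{i,0}\times\mathfrak Z_{r-i}$. The homology sheaves of its structure sheaf are $\bigwedge^d(C\otimes(V/T)^\vee)$, of weight $d$. Base change gives (2). ∎

The section defining $F$ is regular, so the theorem of Isik and Shipman [Is, Shi] gives an equivalence
$$\mathbf D^b(F)\simeq\operatorname{MF}(Y,w).$$
The next lemma allows us to ignore $w$ in the rest of the paper.

**Lemma 2.9.** *The functors $\Psi_j,\Phi_j$ induce an adjunction between $\mathbf D^b(F)$ and $\mathcal A_j$. Each of the following statements passes from $(\mathbf D^b(Y),\mathcal K_j)$ to $(\mathbf D^b(F),\mathcal A_j)$:*

1. *$\Phi_j$, or $\Psi_j$, is fully faithful;*
2. *$\Psi_{j'}(\Phi_j(-)(c))=0$;*
3. *a sequence of twisted images of fully faithful functors $\Phi_j$ is a semiorthogonal decomposition.*

*Proof.* The correspondence lies over $P(V)$, so it gives an adjoint pair on the zero loci of $w$. By base change the functors, the unit and the counit commute with $\epsilon_*$ and $\epsilon^*$. Perfect complexes on the zero loci are generated by the image of $\epsilon^*$. Hence the adjunction descends to $\operatorname{MF}$, and $\Psi_j$ takes values in $\mathcal A_j$.

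Statement (1) says that the cone of a counit or unit vanishes, and (2) is already a vanishing statement. Given semiorthogonality, (3) says that replacing an object by the fibre of its unit map, successively for each member of the sequence, results in zero. All of these can be checked after applying the conservative functor $\epsilon_*$. ∎

## 3 Comparing Fano schemes with Clifford categories

In this section we prove Theorems A and B. Section 3.1 treats $\Psi_r$. In Sections 3.2 and 3.3 we compute the compositions $\Psi_{j'}\Phi_j$.

### 3.1 Nonpositive index

**Proposition 3.1.** *Let $D$ be arbitrary, and let $\iota\leq0$. Then restriction $\mathcal B\to\mathbf D^b(\mathfrak X_r^{\rm ss})$ is fully faithful, and hence so is $\Psi_r$.*

*Proof.* Let $\mathcal F$ be the Hom bundle between two box bundles. All coordinates of its weights lie in $[-\ell,\ell]$. Consider an unstable stratum of Lemma 2.4. By (2), the bundle $\mathcal F\otimes\nu\otimes\mathcal W$ is a sum of terms $\delta\otimes\mathcal V\otimes\mathcal V_M$, with $\mathcal V$ positive and $\mathcal V_M$ a representation of $\operatorname{GL}(M)$. By Proposition 2.3 for $\mathfrak K^+_{a,b}$, the stratum contributes zero. ∎

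### 3.2 The kernel of the composition

Fix $j,j'\leq r$, and put $s=j+j'$ and $\mathfrak S=\mathfrak X_j^{\rm ss}\times\mathfrak X_{j'}^{\rm ss}$. For $\rho\leq r$, let $\mathfrak T_\rho$ be the smooth stack of data
$$U\xrightarrow{\varphi}T\xleftarrow{\varphi'}U',\qquad t\colon T\to V,\qquad p\in P(U),\quad p'\in P(U'),$$
where $U,U',T$ have dimensions $j,j',\rho$, and both $(t\varphi,p)$ and $(t\varphi',p')$ are semistable. It maps to $\mathfrak S$. Let $\mathfrak T_\rho^{\rm inj}$ be the open substack where $t$ is injective, and $\mathfrak T_\rho^{\rm sur}$ the one where $\varphi U+\varphi'U'=T$.

Let $\mathbb K$ be the Koszul complex of the section $\varphi_*p-\varphi'_*p'$ of $P(T)$. For a representation $\mathcal V$ of $\operatorname{GL}(T)$ we write
$$\mathcal I_\rho(\mathcal V),\qquad\mathcal I_\rho^{\rm inj}(\mathcal V),\qquad\mathcal I_\rho^{\rm sur}(\mathcal V)$$
for the direct images of $\mathbb K\otimes\mathcal V$ to $\mathfrak S$ from these three stacks.

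The derived zero locus of the section in $\mathfrak T_r^{\rm inj}$ is the part of $\mathfrak Z_j\times_Y\mathfrak Z_{j'}$ lying over $\mathfrak S$. By (3) and base change, up to a shift,
$$\Psi_{j'}(\Phi_j(-)\otimes(\det T)^d)\quad\text{has kernel}\quad\mathcal I_r^{\rm inj}({\det}^{\,n-j+d})\otimes(\det U)^{-\ell}.\tag{4}$$

**Lemma 3.2.** *At a zero of the section in $\mathfrak T_\rho^{\rm sur}$, the flag $\ker\varphi\subset\varphi^{-1}(\varphi'U')$ is admissible, and likewise for $U'$. Consequently $\mathcal I^{\rm sur}_\rho=0$ if $2\rho>s$. If $\rho=j=j'$, then $\operatorname{rk}\varphi=\operatorname{rk}\varphi'$ at every such zero.*

*Proof.* The element $\varphi_*p=\varphi'_*p'$ lies in $P(\varphi U)\cap P(\varphi'U')=P(\varphi U\cap\varphi'U')$, which gives admissibility. Semistability now gives
$$\rho-\operatorname{rk}\varphi'\leq j-\operatorname{rk}\varphi,\qquad\rho-\operatorname{rk}\varphi\leq j'-\operatorname{rk}\varphi'.$$
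Both conclusions follow. ∎

We apply Lemma 2.1 with $G=\operatorname{GL}(T)$ to two stratifications of $\mathfrak T_\rho$. For a weight $\chi\in\mathbb Z^\rho$ and a set $J$ of indices, write $\chi(J)=\sum_{i\in J}\chi_i$.

**Stratification by the kernel.** Let $T_+=\ker t$ have dimension $d_+>0$, and split $T=T_+\oplus T_0$. The centre is $\mathrm B\operatorname{GL}(T_+)\times\mathfrak T^{\rm inj}_{\rho-d_+}$, and
$$\nu=(\det T_+)^{-(n-\rho+d_+)}\otimes(\det T_0)^{-d_+}.$$
On the centre, $\mathbb K$ is the Koszul complex for $T_0$ tensored with $\bigwedge^\bullet(P(T)/P(T_0))^\vee$. Up to bundles from $\mathfrak S$, this exterior algebra and the $\mathcal W$ decompose into summands of tensor products of
$$T_+^\vee,\qquad T_+^\vee\otimes T_0,\qquad T_+^\vee\otimes T_0^\vee.$$

Taking $\operatorname{GL}(T_+)$-invariants fixes the number of these factors. So the contribution is built from twists of complexes $\mathcal I^{\rm inj}_{\rho-d_+}(\mathcal V')$, where each weight of $\mathcal V'$ has the form
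$$\chi'=\chi|_{T_0}-(d_+,\ldots,d_+)+\eta,\qquad\sum_i|\eta_i|\leq\chi(J_+)-d_+(n-\rho+d_+).\tag{5}$$
Here $\chi$ is a weight of $\mathcal V$, and $J_+$ is the set of indices belonging to $T_+$.

**Stratification by the cokernel.** Let $T_0=\varphi U+\varphi'U'$ have dimension $\tau$, and split $T=T_0\oplus T_-$ with $d_-=\dim T_-$. The centre is $\mathrm B\operatorname{GL}(T_-)\times\mathfrak T^{\rm sur}_\tau$. With $\mathcal L=\det U\otimes\det U'$ we have
$$\nu=(\det T_-)^{s-\tau}\otimes(\det T_0\otimes\mathcal L^{-1})^{d_-}.\tag{6}$$

The scalars of $\operatorname{GL}(T_-)$ act with positive weight on each factor of $\mathcal W$. The part of $\bigwedge^\bullet(P(T)/P(T_0))^\vee$ of lowest weight is its top exterior power
$$(\det T_-)^{-\kappa(\rho)}\otimes(\det T_0)^{-md_-}.\tag{7}$$
So the contribution vanishes if $\chi(J_-)+d_-(s-\tau-\kappa(\rho))>0$ for all weights $\chi$ of $\mathcal V$, where $J_-$ indexes $T_-$. By Lemma 3.2 it also vanishes if $2\tau>s$.

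**Combining the estimates.** For disjoint sets of indices $J_\pm$ of sizes $d_\pm$, put $\tau=\rho-d_+-d_-$ and
$$\Delta(\chi;J_+,J_-)=\chi(J_-)-\chi(J_+)+d_+(n-\rho+d_+)+d_-\big(s-\tau-d_+-\kappa(\rho-d_+)\big).$$
Call the pair $(J_+,J_-)$ *relevant* if $2\tau\leq s$.

**Lemma 3.3.** *Suppose that $\Delta>0$ for all weights of $\mathcal V$ and all relevant pairs with $J_+\neq\emptyset$. Then $\mathcal I_\rho(\mathcal V)\cong\mathcal I_\rho^{\rm inj}(\mathcal V)$. If $\Delta>0$ for all relevant pairs, then both complexes vanish.*

*Proof.* We use induction on $\rho$. Let $\chi'$ be as in (5), and let $(J_+',J_-)$ be a relevant pair for $T_0$, with $|J'_+|=d'_+$. Then
$$\chi'(J_-)-\chi'(J'_+)\geq\chi(J_-)-\chi(J_+\cup J'_+)-d_+d_-+d_+d'_++d_+(n-\rho+d_+).$$
Substituting in the definition of $\Delta$ gives
$$\Delta(\chi';J'_+,J_-)\geq\Delta(\chi;J_+\cup J'_+,J_-)>0.$$
By induction $\mathcal I^{\rm inj}_{\rho-d_+}(\mathcal V')=0$. This proves the first assertion.

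For the second, the inequalities with $J_+=\emptyset$ show that every stratum of the cokernel stratification contributes zero. ∎

For the representation ${\det}^{\,n-j+d}$ in (4), with $\rho=r$, we compute
$$\Delta=d_-(\iota+d+j'-\tau)+d_+(j-d-\tau)+(m-2)d_+d_-.\tag{8}$$

**Proposition 3.4.** *Suppose that $0<j-j'-2d<2\iota$ and $(j,j')\neq(r,r)$. Then $\Psi_{j'}(\Phi_j(-)\otimes(\det T)^d)=0$.*

*Proof.* For a relevant pair we have $\tau\leq(j+j')/2<r$. So $d_++d_->0$, and the first two brackets in (8) are positive. Since $m\geq2$, Lemma 3.3 applies. ∎

**Proposition 3.5.** *Suppose that $\iota>0$, or that $\iota=0$ and $j=r$. Up to a shift and a character of $\mathbb G_m$, the functor $\Psi_j\Phi_j$ is isomorphic to the functor $\Pi$ with kernel $\mathcal I_j^{\rm sur}(\det^\ell)\otimes(\det U)^{-\ell}$.*

*Proof.* We take $j'=j$ and suppress shifts and characters. The stack $\mathfrak T_r^{\rm inj}$ is cut out of $\mathfrak S\times\operatorname{Gr}(r,V)$ by a regular section of $\operatorname{Hom}(U\oplus U',V/T)$. The stack $\mathfrak T_j^{\rm sur}$ is cut out of the Grassmannian bundle of quotients $U\oplus U'\to T$ by a regular section of $\operatorname{Hom}(\ker(U\oplus U'\to T),V)$. Both are proper over $\mathfrak S$, and Grothendieck duality gives
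$$\begin{aligned}\mathcal I_r^{\rm inj}({\det}^{\,c})^\vee&\cong\mathcal I_r^{\rm inj}({\det}^{\,n-2j+\kappa(r)-c})\otimes\mathcal L^{-\ell},\\ \mathcal I_j^{\rm sur}({\det}^{\,c})^\vee&\cong\mathcal I_j^{\rm sur}({\det}^{\,n-2j+\kappa(j)-c})\otimes\mathcal L^{j-n}.\end{aligned}\tag{9}$$

The dual of $\mathcal I_r^{\rm inj}(\det^{n-j})$ is therefore $\mathcal I_r^{\rm inj}(\det^{\kappa(r)-j})\otimes\mathcal L^{-\ell}$. This exponent corresponds to $d=-\iota$ in (8), which becomes
$$\Delta=d_-(j-\tau)+d_+(\iota+j-\tau)+(m-2)d_+d_-.$$
Under our hypotheses this is positive for $\tau\leq j$ and $d_+>0$. By Lemma 3.3 we may replace $\mathcal I_r^{\rm inj}$ by $\mathcal I_r$.

Now use the cokernel stratification. Strata with $\tau>j$ contribute zero by Lemma 3.2, and those with $\tau<j$ because $\Delta>0$. For $\tau=j$ the lowest weight is exactly zero. Only the product of (6), (7) and $(\det T)^{\kappa(r)-j}$ survives. With $i=r-j$ we get
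$$\mathcal I_r^{\rm inj}({\det}^{\,n-j})^\vee\cong\mathcal I_j^{\rm sur}({\det}^{\,\kappa(j)-j+i})\otimes\mathcal L^{-i-\ell}.$$
By (9) the right-hand side is $\mathcal I_j^{\rm sur}(\det^\ell)^\vee$. We conclude by dualizing and using (4). ∎

### 3.3 The boundary terms

The open substack of $\mathfrak T_j^{\rm sur}$ where $\varphi$ and $\varphi'$ are both invertible contributes the kernel of the identity functor to $\Pi$. Restriction to it defines a natural transformation $\Pi\to\mathrm{id}$.

**Proposition 3.6.** *For $A\in\mathcal K_j$, the morphism $\Pi(A)\to A$ is an isomorphism.*

*Proof.* Stratify the complement of this open substack by the ranks of $\varphi$ and $\varphi'$. By Lemma 3.2, the complex $\mathbb K$ is acyclic on a stratum unless both ranks equal $j-e$, for some $e\geq1$.

On such a stratum put
$$N=\ker\varphi,\qquad M=\varphi U\cap\varphi'U',\qquad C=U/\varphi^{-1}M\cong\operatorname{coker}\varphi',$$
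and define $N',C'$ symmetrically. The spaces $N,N',C,C'$ all have dimension $e$. The stratum is smooth, with normal bundle
$$\mathcal N=(N^\vee\otimes C')\oplus(N'^\vee\otimes C).$$
On it we have $\det T\otimes(\det U)^{-1}=\det C'\otimes(\det N)^{-1}$.

The section $\varphi_*p-\varphi'_*p'$ takes values in the subbundle $P(\varphi U)+P(\varphi'U')$ of $P(T)$, and the quotient by this subbundle is $L\otimes C\otimes C'$. As a section of the subbundle it is regular, being linear and surjective in $(p,p')$.

Its zero locus is
$$\mathfrak F\times_{\mathfrak X^{\rm ss}_{j-2e}}\mathfrak F,$$
where $\mathfrak F$ is the stack of semistable points with an admissible flag of type $(e,e)$. Indeed, $T$ is recovered by gluing $U/N$ and $U'/N'$ along $M$. Thus the restriction of $\mathbb K$ to the stratum is built from the bundles $\bigwedge^u(L\otimes C\otimes C')^\vee$ on this fibre product.

The contribution of the stratum to the kernel of $\Pi$ therefore has an exhaustive filtration whose pieces are shifted direct images of
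$$(\det C')^\ell\otimes(\det N)^{-\ell}\otimes\det\mathcal N\otimes\operatorname{Sym}^v\mathcal N\otimes\textstyle\bigwedge^u(L\otimes C\otimes C')^\vee.$$
In the variables $N,C$, the factor $\det\mathcal N$ is $(\det N)^{-e}\otimes(\det C)^e$, the symmetric power is positive, and the exterior power is $(\det C)^{-me}$ times a positive representation. So the bundle is a sum of terms
$$(\det N)^{-\ell}\otimes\delta\otimes\mathcal V\otimes\mathcal V',$$
with $\mathcal V$ positive and $\mathcal V'$ depending only on $N',C'$.

Let $\pi\colon\mathfrak F\to\mathfrak X^{\rm ss}_{j-2e}$ be the smooth morphism taking the middle part. By base change it suffices to show that
$$\pi_*\big(A\otimes(\det N)^{-\ell}\otimes\delta\otimes\mathcal V\big)=0.$$
By Lemma 2.4(1), the stack $\mathfrak F$ has the form $[(Z\times R_{>0})/G_{\geq0}]$, with $[Z/G_0]=\mathfrak K^{\rm ss}_{e,e}\times\mathfrak X^{\rm ss}_{j-2e}$. This is all that the proof of Lemma 2.1(1) uses. The resulting $\mathcal W$ are positive, as noted before (2). The vanishing now follows from Definition 2.5. ∎

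*Proof of Theorems A and B.* By Lemma 2.9 we may work with $\mathbf D^b(Y)$ and $\mathcal K_j$. Under the hypotheses of Proposition 3.5, Propositions 3.5 and 3.6 show that the comonad $\Gamma=\Psi_j\Phi_j$ on $\mathcal K_j$ is an autoequivalence.

Its counit $\varepsilon$ is then invertible. Indeed, the comultiplication can be written as $\sigma\Gamma$ for some $\sigma\colon\mathrm{id}\to\Gamma$. The two counit axioms and the naturality of $\sigma$ give $\varepsilon\sigma=\mathrm{id}$ and $\sigma\varepsilon=\mathrm{id}$.

Hence $\Phi_j$ is fully faithful on $\mathcal K_j$. With Proposition 3.1, this proves Theorem A and the first part of Theorem B. The semiorthogonality follows by adjunction from Proposition 3.4, with $d=c'-c$. ∎

## 4 Decomposing Fano schemes of index one and two

To prove Theorem D we show that an object orthogonal to the collection has no endomorphisms. For positive index, the proof of Proposition 3.1 fails because of the factor $(\det C)^{-\iota}$ in (2). We will see that orthogonality to the categories of lower rank makes up for this factor.

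### 4.1 Improving positivity

Let $a=b+i$ with $i\geq1$. Let $\mathfrak N_{a,b}$ be the stack of modules $H\in\mathfrak K_{a,b}$ with a subspace $C_0\subset C$ of dimension $i$ such that $H/C_0$ is semistable. Let $\mathfrak P_{a,b}\subset\mathfrak N_{a,b}$ be the open substack where $H\in\mathfrak K^+_{a,b}$.

For $i=1$ and $H\in\mathfrak K^+_{a,b}$, the quotient $H/C_0$ is automatically semistable. So $\mathfrak P_{b+1,b}$ is the projective bundle $\mathbb P(C)$ over $\mathfrak K^+_{b+1,b}$.

**Lemma 4.1.** *Let $E\in\mathbf D^b(Y)$ satisfy $\Psi_{r-i}E=0$, and let $j=r-a-b\geq0$. Let $\mathcal V$ be polynomial in $N^\vee$, $C$ and $C_0$. Then the direct image of*
$$h^*\widehat E\otimes(\det N)^{-\ell}\otimes(\det C)^{-i}\otimes\delta\otimes\mathcal V$$
*along $\mathfrak P_{a,b}\times\mathfrak X_j^{\rm ss}\to\mathfrak X_j^{\rm ss}$ vanishes.*

*Proof.* We use induction on $b$. For $b=0$ the stack $\mathfrak P_{i,0}$ is $\mathrm B\operatorname{GL}(C)$, and $(\det C)^{-i}\otimes\delta$ is trivial. By Lemma 2.8(2) the scalars act on $h^*\widehat E$ with strictly positive weights, so there are no invariants.

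Let $b>0$. We first show that the direct image from $\mathfrak N_{a,b}$ vanishes for every object of $\mathcal B$. It is enough to treat box bundles, for which $h^*\widehat E\otimes(\det N)^{-\ell}$ is positive in $H$. Apply the filtration of Lemma 2.1(1) to the submodule $C_0\subset H$. On the quotient $H/C_0\in\mathfrak K^{\rm ss}_{b,b}$, the character $(\det C)^{-i}\otimes\delta$ becomes the character $\delta$ of that quotient, and all other factors are positive. So Proposition 2.3 gives the vanishing.

It remains to show that $\mathfrak N_{a,b}\setminus\mathfrak P_{a,b}$ contributes zero. At a point of $\mathfrak N_{a,b}$, every nonzero submodule of $H$ has slope at least one, and those of slope one meet $C_0$ trivially. Outside $\mathfrak P_{a,b}$ there is a largest submodule $H_1$ of slope one, of dimension $(e,e)$ with $e\geq1$. The quotient $H_2=H/H_1$, with the image of $C_0$, lies in $\mathfrak P_{a-e,b-e}$.

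Since $\operatorname{Hom}(H_1,H_2)=0$, the value of $e$ defines strata, as in the proof of Lemma 2.4. Their centres are
$$\mathfrak K^{\rm ss}_{e,e}\times\mathfrak P_{a-e,b-e}.$$
Here we present $C_0$ by an injection into $C$, and give it the same $\lambda$-weight as $H_2$. This adds $C_1^\vee\otimes C_0$ to the possible factors of $\mathcal W$, and does not change $\nu$.

By (1), each term of Lemma 2.1(2) has, in the variables $(H_2,C_0)$, the form in the statement. It vanishes by the induction hypothesis and base change along $h\colon\mathfrak K^{\rm ss}_{e,e}\times\mathfrak X_j^{\rm ss}\to\mathfrak X_{j+2e}^{\rm ss}$. ∎

In index two we need to combine two such improvements. For this we use a variant of the Koszul resolution of the diagonal on a moduli space of modules, compare [KW].

**Lemma 4.2.** *On $\mathfrak K^+_{b+1,b}\times\mathfrak X_j^{\rm ss}$, the tensor product of two positive complexes is positive.*

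*Proof.* Let $H,H'$ be the universal modules on two copies of $\mathfrak K^+_{b+1,b}$, and put
$$\mathcal H^0=(N'\otimes N^\vee)\oplus(C'^\vee\otimes C),\qquad\mathcal H^1=L\otimes N'\otimes C.$$
Homomorphisms $H'\to H$ are the zeros of a section of $\mathcal H^1$ on the total space of $\mathcal H^0$. The modules are stable, so every nonzero homomorphism is invertible. Away from the zero section, the zero locus is therefore the stack of isomorphisms, and it has the expected codimension.

Push forward the Koszul complex of this section. The local cohomology triangle along the zero section gives a triangle of kernels
$$\mathcal Q_-\to\mathcal Q_+\to\mathcal O_\Delta,$$
where $\mathcal O_\Delta$ is the kernel of the identity. The kernel $\mathcal Q_+$ is built from the terms $\operatorname{Sym}^\bullet\mathcal H^{0\vee}\otimes\bigwedge^u\mathcal H^{1\vee}$, which are positive in $H'$. The kernel $\mathcal Q_-$ is built from the terms
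$$\operatorname{Sym}^\bullet\mathcal H^0\otimes\textstyle\bigwedge^u\mathcal H^1\otimes\det\mathcal H^0\otimes(\det\mathcal H^1)^{-1}.$$
In the variable $H$, these are $\delta$ times positive representations.

Integrating over $H$, we see that $\mathcal Q_-$ kills every positive complex $\mathcal G$. So $\mathcal G$ is its own transform under $\mathcal Q_+$. It is thus built from direct sums of external products $\mathcal V\boxtimes B$, with $\mathcal V$ a positive representation. Tensoring with such an object preserves positivity, by the projection formula. ∎

### 4.2 Fullness

*Proof of Theorem D.* By Lemma 2.9 we may work on $Y$. The collection is semiorthogonal, and its embedding functors have left adjoints. It is therefore enough to show that $E\in\mathbf D^b(Y)$ vanishes whenever
$$\Psi_{r-i}E=0\ \text{ for }0\leq i\leq\min(\iota,r),\qquad\text{and}\qquad\Psi_{r-1}(E(-1))=0\ \text{ if }\iota=2.$$
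Put $\mathcal F=\widehat E\otimes\widehat E^\vee$. By Lemma 2.8(1), we must show that $\mathrm R\Gamma(\mathfrak X_r,\mathcal F)=0$.

Let $\widetilde{\mathfrak X}_r$ be the stack defined using a space $D$ of dimension $\iota$. Its points are pairs $(y,v)$ with $y\in\mathfrak X_r$ and $v\colon D\to U$, and its index is zero. By Proposition 3.1,
$$\mathrm R\Gamma(\mathfrak X_r,\mathcal F)=\mathrm R\Gamma\big([\widetilde{\mathfrak X}_r/\operatorname{GL}(D)],\mathcal F\big)=\mathrm R\Gamma\big([\widetilde{\mathfrak X}_r^{\rm ss}/\operatorname{GL}(D)],\mathcal F\big).$$
Stratify the last stack by the type $(a,b)$ of the canonical flag of $y$, and let $i=a-b$. Where $y$ is semistable, $\mathcal F$ vanishes, because $\Psi_rE=0$. So assume $i\geq1$.

**The strata.** Let $\bar v\colon D\to C$ be induced by $v$, with image $C_0$. The flag $N\subset U_1+v(D)$ is admissible for $(y,v)$ and has defect $i-\dim C_0$. So semistability forces $i\leq\dim C_0\leq\iota$.

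Suppose that $i=\iota$. Then $\bar v$ must be injective, in which case this flag has defect zero and module $H/C_0$. Its middle part is semistable. Indeed, for an allowed submodule $(K,N_1)$ of the middle part, $K$ annihilates $v(D)$ and so injects into $M^\vee$. Then $(K,N_1\cap M)$ is allowed for $y_M$, which gives $\dim K\leq\dim N_1$. By Lemma 2.4(1), the point $(y,v)$ is semistable exactly when $\bar v$ is injective and $H/C_0$ is semistable.

The only other case is $(i,\iota)=(1,2)$. Here $(y,v)$ is semistable exactly when $\bar v\neq0$. For sufficiency, apply the previous paragraph to the restriction of $v$ to a line on which $\bar v$ is nonzero.

In both cases the condition depends only on $(H,\bar v)$. Letting $\lambda$ act on $D$ with weight $-1$, we obtain strata in the sense of Section 2.1. The character $\nu$ is still given by (2), and the $\mathcal W$ are polynomial in $N^\vee$, $C$ and $D$.

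**Their contributions.** The object $\widehat E^\vee\otimes(\det U)^\ell$ belongs to $\mathcal B$, so it equals $\widehat{E'}$ for some $E'$. Put
$$\mathcal G=h^*\widehat E\otimes(\det N)^{-\ell},\qquad\mathcal G'=h^*\widehat{E'}\otimes(\det N)^{-\ell}.$$
By (2), up to a power of $\det M$ we have
$$h^*\mathcal F\otimes\nu=\mathcal G\otimes\mathcal G'\otimes(\det C)^{-\iota}\otimes\delta.\tag{10}$$

If $i=\iota$, the centre is $\mathfrak P_{a,b}\times\mathfrak X^{\rm ss}_{r-a-b}$, with $D\cong C_0$. The complex $\mathcal G'$ lies in the thick subcategory generated by representations which are positive in $H$. Since $\Psi_{r-\iota}E=0$, the contribution vanishes by (10) and Lemma 4.1.

If $(i,\iota)=(1,2)$, the centre is a bundle over $\mathfrak K^+_{b+1,b}\times\mathfrak X^{\rm ss}_{r-2b-1}$ with fibre $[(\operatorname{Hom}(D,C)\setminus0)/\operatorname{GL}(D)]$. The cohomology of $\operatorname{Hom}(D,C)\setminus0$ is built from
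$$\operatorname{Sym}^\bullet(D\otimes C^\vee)\qquad\text{and}\qquad\operatorname{Sym}^\bullet(D^\vee\otimes C)\otimes\det(D^\vee\otimes C).$$
After tensoring with a polynomial representation of $\operatorname{GL}(D)$, only the constants in the first term can give invariants. So the direct image of $\mathcal W$ along the fibre is built from representations positive in $H$.

By Lemma 2.8(2), the object $\Psi_{r-1}E'$ is dual to $\Psi_{r-1}(E(-1))$ up to a twist and a shift, and hence vanishes. Apply Lemma 4.1 with $i=1$ to both $E$ and $E'$. It shows that $\mathcal G\otimes(\det C)^{-1}$ and $\mathcal G'\otimes(\det C)^{-1}$ are positive. By Lemma 4.2 so is their tensor product, and by (10) this stratum also contributes zero.

Thus $\mathrm R\Gamma(\mathfrak X_r,\mathcal F)=0$, and $E=0$. ∎
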